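# Exact magnetic supersolid ground states of the two-dimensional extended Bose-Hubbard model with spin-orbit coupling at strong on-site repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field calculations on small lattices predict magnetic supersolid phases for spin-orbit-coupled bosons. We prove that two such phases are many-body ground states on arbitrarily large square lattices, in the limit of infinite, immiscible on-site repulsion. For equal intraspecies and interspecies nearest-neighbor interactions, the ferromagnetic state ends exactly where the Rashba coupling equals the hopping. At half-integer filling and weak nearest-neighbor repulsion, it gives way to a pair striped supersolid. This state has saturated stripe order and a condensate density with an explicit positive lower bound, and it occupies an open parameter region. For a tuned interspecies attraction, we find all ground states in closed form at every noninteger filling above one. They are pair checkerboard supersolids with antiferromagnetic order, a condensate and staggered loop currents. No decoupling approximation or assumed unit cell is used.

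## I. INTRODUCTION

Bosons in optical lattices realize the Bose-Hubbard model and its transition between Mott insulator (MI) and superfluid (SF) phases [1,2]. Nearest-neighbor (NN) interactions also allow a supersolid (SS) phase, in which a condensate coexists with spontaneously broken translational symmetry. Raman lasers add spin-orbit coupling (SOC) [3], and an SOC-induced stripe phase has been observed in a weakly interacting gas [4].

In a deep lattice, SOC produces a variety of magnetic textures in the MI and SF phases [5–7]. Cole *et al.* [5] found spin stripes at weak coupling. They also showed, in mean-field theory, that magnetic order acts on the charge as a gauge field, and that an antiferromagnet generates flux $\pi$ and checkerboard currents. Pu *et al.* [8] included NN interactions and solved the Gutzwiller equations on a $12\times12$ lattice. They reported several SS phases, among them the pair striped SS (PSSS) and the pair checkerboard SS (PCSS). In these two phases each species is modulated while the total density is uniform. Kaloya and Suthar [9] recently extended the Gutzwiller analysis to tilted dipoles. Such calculations cannot decide whether the two orders survive quantum fluctuations in a large system. To our knowledge, no proof has been given for this model.

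In this work, we prove that the PSSS and PCSS phases exist when the on-site repulsion is sent to infinity in the immiscible domain. The spins then become static variables, as in the Falicov-Kimball model [10], and the problem is to find their optimal pattern together with the state of the mobile atoms. For the PSSS phase, the main new step is a proof that each plaquette carrying flux costs a fixed energy. We combine it with the chessboard estimate [11] and with the infrared method of Kennedy, Lieb and Shastry and of Kubo and Kishi [12–14]. For the PCSS phase, we write the Hamiltonian as a sum of nonnegative plaquette terms and determine their common kernel. This construction is a square-lattice counterpart of the three-coloring states of triangular and kagome magnets [15,16].

Section II defines the model and Sec. III derives its strong-coupling form. The two SS phases are presented in Secs. IV A and IV B, and Sec. V is a summary. The longer derivations are in the Appendix.

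## II. MODEL AND HAMILTONIAN

We consider two species $\sigma=\uparrow,\downarrow$ on a periodic $L\times L$ lattice with sites $r=(p,q)$, where $L$ is a multiple of 4. The Hamiltonian is

$$
\begin{aligned}
H={}&-\sum_{r}\sum_{i=x,y}\sum_{\sigma\sigma'}\big[T_i(\sigma,\sigma')\,b^\dagger_{r\sigma}b_{r+e_i,\sigma'}+\mathrm{H.c.}\big]\\
&+\sum_r\Big[\frac U2\sum_\sigma n_{r\sigma}(n_{r\sigma}-1)+U_{\uparrow\downarrow}n_{r\uparrow}n_{r\downarrow}\Big]
+\sum_{\langle rr'\rangle}\sum_{\sigma\sigma'}V_{\sigma\sigma'}n_{r\sigma}n_{r'\sigma'},
\end{aligned}\tag{1}
$$

with

$$
T_x=\begin{pmatrix}t_x&\gamma_x\\-\gamma_x&t_x\end{pmatrix},\qquad
T_y=\begin{pmatrix}t_y&-i\gamma_y\\-i\gamma_y&t_y\end{pmatrix}.\tag{2}
$$

Here $t_i\ge0$ are the hopping strengths and $\gamma_i\ge0$ the SOC strengths. The NN interactions are $V_{\uparrow\uparrow}=V_{\downarrow\downarrow}=V_1$ and $V_{\downarrow\uparrow}=V_{\uparrow\downarrow}$. This is the model of Ref. [8], with the interspecies NN term in the symmetric form used in its equation of motion. The *Rashba case* studied there is $t_x=t_y=t$ and $\gamma_x=\gamma_y=\gamma$.

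The atom number is fixed at

$$
N=nL^2+M,\qquad n=1,2,\dots,\qquad 0<M<L^2 .
$$

The condensate density $\rho_c$ is the largest eigenvalue of $\langle b^\dagger_{r\sigma}b_{r'\sigma'}\rangle$ divided by $L^2$. A magnetic SS has long-range periodic order in the species densities together with $\liminf_{L\to\infty}\rho_c>0$.

## III. FROZEN SPINS AND PLAQUETTE FLUX AT STRONG COUPLING

We let $U\to\infty$ with $U_{\uparrow\downarrow}/U>1$ and all other couplings fixed. With $N_r=n_{r\uparrow}+n_{r\downarrow}$, the on-site energy is

$$
\tfrac U2N_r(N_r-1)+(U_{\uparrow\downarrow}-U)\,n_{r\uparrow}n_{r\downarrow}.
$$

Its sum is minimal exactly when every site holds $n$ or $n+1$ atoms of a single species. Any other Fock state costs at least $\min(U,U_{\uparrow\downarrow}-U)$ more. For each $L$, the limit points of the ground states are therefore ground states of $H$ projected on this subspace. All results below concern the projected Hamiltonian, so $U\to\infty$ is taken before $L\to\infty$.

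A site is now described by its spin $s_r=\pm1$ and by $m_r=N_r-n\in\{0,1\}$. Since $n\ge1$, a site is never emptied, and it cannot accept an atom of the other species. Hence every $s_r$ is conserved. Let $d_r$ be the hard-core boson operator with $d_r^\dagger d_r=m_r$. For $r\neq r'$, the operator $b^\dagger_{rs_r}b_{r's_{r'}}$ acts as $(n+1)d^\dagger_rd_{r'}$. Up to a constant, the Hamiltonian for a spin pattern $s$ is

$$
H_s=-(n+1)\sum_{r,i}\big[T_i(s_r,s_{r+e_i})\,d_r^\dagger d_{r+e_i}+\mathrm{H.c.}\big]
+\sum_{\langle rr'\rangle}V_{s_rs_{r'}}(n+m_r)(n+m_{r'}).\tag{3}
$$

Its lowest energy $E_s$ must be minimized over all $2^{L^2}$ patterns.

The modulus $J_b(s)$ of the hopping on a bond $b$ is $(n+1)t_i$ for parallel spins and $(n+1)\gamma_i$ for antiparallel spins. On antiparallel bonds, Eq. (2) gives the phase factor $s_r$ along $x$ and $-i$ along $y$. Multiplying these around a plaquette gives its flux.

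| Antiparallel bonds of the plaquette | Flux |
|---|---|
| none, or two opposite bonds | $0$ |
| two adjacent bonds | $\pm\pi/2$ |
| all four | $\pi$ |

The ferromagnet and the stripes $s_r=\pm(-1)^p$, $\pm(-1)^q$ carry no flux. Because $L$ is a multiple of 4, their hopping phases can be gauged away completely. For example, for $s_r=(-1)^p$ one removes the factor $\prod_r z_r^{m_r}$ from the wave function, with

$$
z_r=\cos(\pi p/2)+\sin(\pi p/2).\tag{4}
$$

The following comparison is a form of the diamagnetic inequality [17].

**Lemma 1.** *Let $V_{\uparrow\downarrow}=V_1$. Suppose that the hopping of $s^*$ can be made positive on every bond by a gauge transformation. If $J_b(s)\le J_b(s^*)$ for all $b$, strictly for some $b$, then $E_s>E_{s^*}$. The ground state of $H_{s^*}$ is unique.*

*Proof.* The interaction does not depend on $s$. Take a ground state $\psi$ of $H_s$, and replace its amplitudes and all hoppings by their moduli. This does not raise the energy. Raising $J_b(s)$ to $J_b(s^*)$ does not raise it either, so $E_s\ge E_{s^*}$. Equality would make $|\psi|$ the ground state for $s^*$. By the Perron-Frobenius theorem that state is unique and strictly positive, so the second step would lower the energy strictly. ∎

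In the Rashba case with $V_{\uparrow\downarrow}=V_1$ and $\gamma<t$, the ground states are therefore the two $z$-polarized ferromagnets.

## IV. MAGNETIC SS PHASES WITH SOC AND NN INTERACTION

### A. $V_{\uparrow\downarrow}=V_1$: pair striped supersolid

**Theorem 1.** *Let $V_{\uparrow\downarrow}=V_1=V\ge0$.*

*(a) If $\gamma_x>t_x$ and $t_y>\gamma_y$, the ground space is spanned by two states, with $s_r=\pm(-1)^p$.*

*(b) There is an absolute constant $\eta\in(0,0.03]$ with the following property. In the Rashba case with*

$$
t<\gamma<(1+\eta)t,\qquad V\le (n+1)t/8,\qquad M=L^2/2,
$$

*the ground space is spanned by four states, with $s_r=\pm(-1)^p$ and $s_r=\pm(-1)^q$.*

*(c) Take any of these states at $M=L^2/2$. Let $J$ and $\lambda J$ be the smaller and larger of its hopping moduli along $x$ and $y$, and put $\Delta=V/2J$. Whenever the bracket below is positive,*

$$
\liminf_{L\to\infty}\rho_c\ \ge\ (n+1)\frac{\sqrt{1+\lambda}}{8}\left[(1-\Delta)\frac{\sqrt{1+\lambda}}{\lambda}-2I\right],\tag{5}
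$$

*where $I\simeq0.6468$ is the integral in Eq. (c4).*

The bracket is positive for $\lambda\le1.03$ and $V\le J/8$, so it is positive throughout case (b). At $V=0$ it is positive for $\lambda\le1.12$. Case (a) includes one-dimensional SOC, with $t_x=t_y=t$, $\gamma_y=0$ and $\lambda=\gamma_x/t$.

These states have the defining features of the PSSS phase:

- Each species is absent from every second column or row. For the column stripes, $\sum_r(-1)^p(n_{r\uparrow}-n_{r\downarrow})=\pm N$.
- The total density is uniform, because the gauged Hamiltonian is translation invariant and its ground state is unique.
- Equation (5) bounds the occupation of a single orbital. For $s_r=(-1)^p$ this is the spinor $(\cos\frac{\pi p}2,\ \sin\frac{\pi p}2)$, with momenta $(\pm\pi/2,0)$.

A one-body operator cannot connect different stripe patterns. Any superposition of them therefore retains at least a quarter of the bound (5). Together with Lemma 1, the theorem places the transition from the ferromagnet to the PSSS phase exactly at $\gamma=t$, independently of $n$ and of $V$ in the stated range.

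*Proof of Theorem 1.* Part (a) follows from Lemma 1, since the column stripes alone select the larger modulus on every bond. Part (c) is proved in Appendix C.

For (b), Lemma 1 is not enough, because other patterns have more antiparallel bonds than the stripes. Use units $(n+1)t=1$, so that $\lambda=\gamma/t$. Let $N_\phi$ be the number of plaquettes with nonzero flux and $E_{\rm st}$ the stripe energy. Let $E^0[J(s)]$ be the lowest energy with the hopping phases removed, as defined in Appendix A. Appendices B and A give, respectively,

$$
E_s\ge E^0[J(s)]+\tfrac c4N_\phi ,\tag{6}
$$

$$
E^0[J(s)]\ge E_{\rm st}-4(\lambda-1)N_\phi ,\tag{7}
$$

with an absolute constant $c>0$. Choose $\eta=\min(c/16,\,0.03)$. Then every ground state has $N_\phi=0$.

By the flux table, opposite bonds of each plaquette are then of the same type, and no plaquette has four antiparallel bonds. An antiparallel $x$ bond thus belongs to a whole column of such bonds, and an antiparallel $y$ bond to a whole row. A column and a row would cross at a plaquette of flux $\pi$. Hence either all $y$ bonds or all $x$ bonds are parallel, and Lemma 1 selects the period-two stripes. ∎

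### B. $V_{\uparrow\downarrow}<V_1$: pair checkerboard supersolid

We now take the Rashba case with $\gamma>0$. Call a site even or odd according to $p+q$. For the Néel pattern $s_r=(-1)^{p+q}$, define

$$
z_r^+=e^{i\pi(p+q)/2}\times\begin{cases}1\\ e^{-i\pi/4}\end{cases},\qquad
z_r^-=e^{i\pi(p-q)/2}\times\begin{cases}1\\ e^{-3i\pi/4}\end{cases},\tag{8}
$$

where the upper entries apply to even sites and the lower to odd sites. For the opposite Néel pattern, multiply $z_r^\pm$ by $(-1)^p$.

**Theorem 2.** *Let $0<M<L^2$.*

*(a) If $(V_1-V_{\uparrow\downarrow})n^2>(n+1)(t+\gamma)$, only the two Néel patterns occur in the ground space.*

*(b) If*

$$
V_{\uparrow\downarrow}=-\sqrt2\,(n+1)\gamma,\qquad V_1\ge0,\qquad t\le nV_1+3\gamma,\tag{9}
$$

*the ground space has dimension four. It is spanned by*

$$
|\Phi_s^\pm\rangle\propto\Big(\sum_r z_r^\pm d_r^\dagger\Big)^{M}|s;\,m=0\rangle,\tag{10}
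$$

*where $s$ runs over the two Néel patterns.*

The proof is in Appendix D. In the states (10), all configurations of the $M$ mobile atoms are equally likely. Put $\nu=M/L^2$. Counting configurations gives $\langle N_r\rangle=n+\nu$ and, for all $r\ne r'$,

$$
\langle b^\dagger_{rs_r}b_{r's_{r'}}\rangle=(n+1)\,\overline{z^\pm_r}\,z^\pm_{r'}\,\nu(1-\nu)\frac{L^2}{L^2-1}.\tag{11}
$$

Each species occupies one sublattice, the total density is uniform, and $\liminf\rho_c\ge(n+1)\nu(1-\nu)$. These are PCSS states.

The gauge-invariant phase difference on every bond is $\pm\pi/4$. As $L\to\infty$, every bond therefore carries a current of magnitude $\sqrt2(n+1)\gamma\,\nu(1-\nu)$, which circulates oppositely on neighboring plaquettes. This is the current pattern found in mean-field theory in Ref. [5], obtained here in an exact many-body state. Within the range (9), the wave function and its momenta $(\pm\pi/2,\pm\pi/2)$ do not depend on $t$.

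The value of $V_{\uparrow\downarrow}$ in Eq. (9) is fine-tuned, and the ground energy there is linear in $M$. At $V_{\uparrow\downarrow}=0$ and large $V_1$, part (a) proves the checkerboard order and reduces the problem to hard-core bosons with flux $\pi$. Condensation of those bosons is supported by exact diagonalization [18], but we have not proved it.

## V. SUMMARY

We have proved that the two-dimensional extended Bose-Hubbard model with SOC has magnetic SS ground states in the limit of infinite, immiscible on-site repulsion. At half-integer filling, the PSSS phase occupies an open parameter region that begins exactly at $\gamma=t$ in the Rashba case. The PCSS phase has closed-form ground states at every noninteger filling above one, for a tuned interspecies attraction. Two of the phases predicted by Gutzwiller theory are thereby established with all quantum fluctuations of the strong-coupling model included.

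For each fixed $L$, the correlation bounds hold at large finite $U$ up to errors that vanish as $U\to\infty$. We have not shown that they hold at fixed $U$ as $L\to\infty$. The constant $\eta$ given by our proof is extremely small, so the full extent of the PSSS phase in the Rashba case remains open. The miscible domain and the SS phases with modulated total density are not treated.

## APPENDIX: PROOFS

### A: Reflection positivity and the bound (7)

Put $S^1=(d+d^\dagger)/2$, $S^2=(d^\dagger-d)/2i$ and $S^3=m-\frac12$. For $V_{\uparrow\downarrow}=V_1=V$ and fixed $M$, the interaction in Eq. (3) equals $V\sum S^3_rS^3_{r'}$ up to a constant independent of $s$. We drop this constant and define

$$
H^0[J]=\sum_{b=\langle rr'\rangle}\big[-2J_b(S^1_rS^1_{r'}+S^2_rS^2_{r'})+VS^3_rS^3_{r'}\big].\tag{a1}
$$

Let $E^0[J]$ be its lowest energy over *all* particle numbers. A ground state can be chosen nonnegative, so $E^0$ is nonincreasing in each $J_b$.

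Cut the torus into two halves along lines between sites, and apply $d\leftrightarrow d^\dagger$ on the right half. The terms inside each half are unchanged. A crossing bond becomes

$$
-2J_b\,S^1\otimes S^1-2J_b\,(iS^2)\otimes(iS^2)-V\,S^3\otimes S^3 .
$$

For $V\ge0$, the Hamiltonian thus has the form $A\otimes1+1\otimes B-\sum_jX_j\otimes Y_j$, with all matrices real. Its lowest energy obeys the inequality of Ref. [13],

$$
E(A,X;B,Y)\ge\tfrac12\big[E(A,X;A,X)+E(B,Y;B,Y)\big].\tag{a2}
$$

To see this, write a ground state as a matrix $C$, and set $C_L=(CC^\dagger)^{1/2}$ and $C_R=(C^\dagger C)^{1/2}$. The singular-value decomposition and the Cauchy-Schwarz inequality give

$$
|\mathrm{tr}\,C^\dagger XCY^T|\le\tfrac12\big(\mathrm{tr}\,C_LXC_LX^T+\mathrm{tr}\,C_RYC_RY^T\big).
$$

Using $C_L$ and $C_R$ as trial states proves Eq. (a2).

*The stripe ground state.* Suppose $J_b>0$ depends only on the direction of $b$. Then $C_L$ is itself a ground state. Its block-diagonal part with respect to particle number is a nonzero positive semidefinite matrix. This part is again a ground state, and it has $M=L^2/2$ in the original variables. Hence the unique half-filled ground state $\Omega$ attains $E^0$. Its matrix $C$ is positive semidefinite, so on NN sites

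$$
\langle S^3_rS^3_{r'}\rangle=-\mathrm{tr}\,CS^3CS^3\le0 .\tag{a3}
$$

*The chessboard estimate.* We use the following form of the estimate of Ref. [11]. Consider a translation-invariant function of site labels on an even torus. Suppose that, for every cut, it is at least the mean of its values on the two reflected configurations. Then it is at least the average over $r$ of its values on the configurations generated by repeatedly reflecting the site $r$.

Write $J_b=j_{rb}\,j_{r'b}$, and take the four numbers $j_{rb}$ as the label of site $r$. Equation (a2) holds for arbitrary nonnegative labels. Choosing $j_{rb}=\sqrt{J_b}$ gives

$$
E^0[J]\ge L^{-2}\sum_rE^0[J^{(r)}].\tag{a4}
$$

In $J^{(r)}$, the $x$ bonds alternate between the two $x$ moduli at $r$, and the $y$ bonds between the two $y$ moduli.

Now let $J_b(s)\in\{1,\lambda\}$. If both $x$ bonds or both $y$ bonds at $r$ are parallel, monotonicity gives $E^0[J^{(r)}]\ge E_{\rm st}$.

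Otherwise $r$ has an antiparallel bond in each direction, so it is a corner of a plaquette with flux. There are at most $4N_\phi$ such sites. For them,

$$
E^0[J^{(r)}]\ge E^0[J\equiv\lambda]\ge E_{\rm st}-(\lambda-1)L^2 ,
$$

because $\|d_r^\dagger d_{r'}+\mathrm{H.c.}\|=1$. Inserting these bounds in Eq. (a4) proves Eq. (7).

### B: Energy cost of flux

**Lemma 2.** *Let $1\le J_b\le2$ and $0\le V\le1/3$, and attach arbitrary phases to the hopping terms of $H^0[J]$. Let $F$ be a set of plaquettes without common sites, each with flux $\pm\pi/2$ or $\pi$. Then every state has energy at least $E^0[J]+c|F|$, where $c>0$ is an absolute constant.*

The plaquettes fall into four parity classes, each consisting of plaquettes without common sites. One class contains at least $N_\phi/4$ plaquettes with flux, so the lemma implies Eq. (6).

*Proof.* For a probability distribution $P$ on configurations $m$ and a bond $b=\langle rr'\rangle$, put

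$$
\tau_b(P)=\sum_{m:\,m_r\ne m_{r'}}\sqrt{P(m)P(m^b)},
$$

where $m^b$ has the two occupations exchanged. The state $\sqrt P$ has hopping energy $-\sum_bJ_b\tau_b(P)$ in $H^0$. By the Cauchy-Schwarz inequality, $\tau_b$ cannot decrease under a stochastic map that acts only on sites outside $b$.

Given a normalized state $\psi$, let $P=|\psi|^2$ and fix $\epsilon\le1/2$. For a plaquette $f$, let $\mathcal R_f$ be the map that, with probability $\epsilon$, replaces the four occupations of $f$ by independent fair bits. Our trial state for $H^0$ is $\sqrt{P'}$, with $P'=\prod_{f\in F}\mathcal R_fP$.

*Step 1: reduction to one plaquette.* Let $-\kappa_f$ be the hopping energy of $\psi$ on the four bonds of $f$, phases included. Let $w_f$ be the probability that $f$ holds one, two or three particles. Define

$$
\Gamma_f=\sum_{b\subset f}J_b\,\tau_b(\mathcal R_fP)-(1-\epsilon)\kappa_f .
$$

The maps $\mathcal R_f$ commute, and their effect on the energy is bounded as follows.

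- For $b\subset f$, we have $\tau_b(P')\ge\tau_b(\mathcal R_fP)$.
- For any other bond, touching $j\le2$ plaquettes of $F$, we have $\tau_b(P')\ge(1-j\epsilon)\tau_b(P)$.
- The interaction energy changes by at most $\epsilon V/4$ on each of the twelve bonds touching $f$. The total is at most $\epsilon$ per plaquette.

On the four bonds of $f$, $\tau_b(P)\le w_f$, so $\kappa_f\le8\sqrt{w_f}$. A hop across one of the eight outgoing bonds changes the particle number of $f$ by one. It therefore starts or ends with one, two or three particles in $f$, which gives $\tau_b(P)\le2\sqrt{w_f}$. Collecting terms, the energy of $\psi$ is at least

$$
E^0[J]+\sum_{f\in F}\big[\Gamma_f-\epsilon(40\sqrt{w_f}+1)\big].\tag{b1}
$$

*Step 2: two lower bounds on $\Gamma_f$.* Fix the configuration outside $f$. Let $W$ be the total weight of the 16 remaining amplitudes, and $w$ the weight of the 14 with one, two or three particles. Hops inside $f$ connect 16 pairs of configurations. Each pair contributes to $\Gamma_f$ the amount

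$$
2J_b\Big[\sqrt{(x^2+\xi^2)(y^2+\xi^2)}-xy\cos\vartheta\Big],\qquad \xi^2=\epsilon W/16 .\tag{b2}
$$

Here $x,y$ are the two values of $\sqrt{1-\epsilon}\,|\psi|$, and $\vartheta\in(-\pi,\pi]$ is their gauge-invariant phase difference. The bracket is at least $\xi^2$. Summing over pairs and outside configurations gives

$$
\Gamma_f\ge2\epsilon .\tag{b3}
$$

The bracket is also at least

$$
\frac{x\,\xi^2}{2y+\xi}+xy(1-\cos\vartheta).\tag{b4}
$$

Among the 14 configurations, choose one with the largest value $a$ of $\sqrt{1-\epsilon}\,|\psi|$. Then $a^2\ge w/28$ and $\xi\ge\sqrt\epsilon\,a/4$.

This configuration lies on a loop of four hops that traverses each bond of $f$ once, in the same sense. For one particle or one hole this is clear. For two particles, label the corners cyclically and use a rotation of $12\to13\to23\to24\to12$. Put $R=\epsilon^{-1/5}$. There are two cases.

- Some pair on the loop has $x\ge a/R$ and $y\le x/R$. The first term of (b4) increases with $\xi$, so it is at least $(\epsilon a^2/16)/(2/R+\sqrt\epsilon R/4)\ge\epsilon^{4/5}a^2/48$.
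- No pair has this property. Then all four amplitudes exceed $a/R^2$. The four phases add up to the flux, up to sign and modulo $2\pi$, so one of them has $|\vartheta|\ge\pi/8$. For that pair, the second term of (b4) is at least $\epsilon^{4/5}a^2/14$.

All other pairs contribute nonnegative amounts. Summing over outside configurations gives

$$
\Gamma_f\ge\epsilon^{4/5}w_f/672 .\tag{b5}
$$

*Step 3: conclusion.* If $\sqrt{w_f}\le1/80$, Eq. (b3) shows that the bracket in (b1) is at least $\epsilon/2$. Otherwise Eq. (b5) bounds it below by $\epsilon^{4/5}/(672\cdot6400)-41\epsilon$. This also exceeds $\epsilon/2$ when $\epsilon$ is a sufficiently small absolute constant. The lemma follows with $c=\epsilon/2$. ∎

### C: Condensate of the striped states

We adapt the argument of Refs. [12,14] to unequal couplings. After gauging, a striped state is the ground state $\Omega$ of $H^0$ with couplings $K_i=2J_i\in\{K,\lambda K\}$, where $K=2J$ and $\Delta=V/K$. Define

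$$
a_i=\langle S^1_rS^1_{r+e_i}\rangle=\langle S^2_rS^2_{r+e_i}\rangle,\qquad u_i=-\langle S^3_rS^3_{r+e_i}\rangle .
$$

Positivity of $\Omega$ gives $a_i\ge0$, and Eq. (a3) gives $u_i\ge0$. Put

$$
G=\sum_iK_ia_i,\qquad D=\sum_i(K_ia_i+Vu_i),\qquad D'=\sum_i(K_iu_i+Va_i).
$$

The energy per site is $-(G+D)$, and it is minimal over all particle numbers. Comparison with the product state polarized along $S^1$ gives $G+D\ge K(1+\lambda)/4$. Rotating the two sublattices by $\pm\pi/2$ about axis 1 gives a state of energy $-(G+D')$ per site, so $D'\le D$. Finally, $0\le D-G\le\Delta D'$. Hence

$$
D'\le D,\qquad D\ge K(1+\lambda)/8,\qquad G\ge(1-\Delta)D .\tag{c1}
$$

For a real field $h$, let $H(h)$ be $H^0$ with each $-K_iS^1_rS^1_{r'}$ replaced by

$$
\tfrac12K_i(S^1_r-S^1_{r'}-h_r+h_{r'})^2-\tfrac14K_i .
$$

Equation (a2) applies to $H(h)$. Among the fields that minimize its ground energy, choose one with the fewest bonds on which $h_r\ne h_{r'}$. Reflecting across such a bond would produce a minimizer with fewer of them. The chosen field is therefore constant, and $H(h)\ge E^0$ for every $h$.

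Take $h_r\propto\cos(k\cdot r)$ with $k\ne0$ and $\sum_rh_r^2=1$. Set $O=\sum_rh_rS^1_r$ and $\mathcal E_k=\sum_iK_i(1-\cos k_i)$. Then

$$
H(yh)=H^0-2y\mathcal E_kO+y^2\mathcal E_k,\qquad
\langle O^2\rangle=g_k:=\sum_r\cos(k\cdot r)\langle S^1_0S^1_r\rangle .
$$

The spin commutation relations give

$$
\langle O(H^0-E^0)O\rangle=\tfrac12\langle[O,[H^0,O]]\rangle
=D+\sum_i(K_iu_i+Va_i)\cos k_i=:Q_k .
$$

Evaluate $H(yh)-E^0\ge0$ in the state $(1+xO)\Omega$. To second order in $x$ and $y$, this gives $x^2Q_k-4xy\,\mathcal E_kg_k+y^2\mathcal E_k\ge0$. Thus

$$
g_k^2\le Q_k/(4\mathcal E_k).\tag{c2}
$$

Let $c_k=(\cos k_x+\cos k_y)/2$, so that $\mathcal E_k\ge2K(1-c_k)$. For $c_k\ge0$, the average of $Q_k$ over $k_x\leftrightarrow k_y$ is $D+c_kD'\le D(1+c_k)$. We insert Eq. (c2) in the sum rule

$$
\tfrac12(a_x+a_y)=L^{-2}\sum_kc_kg_k ,
$$

drop the terms with $c_k<0$, and use concavity of the square root. The left side is at least $G/(2\lambda K)$. With $v=\sqrt{D/2K}$, Eq. (c1) gives

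$$
\frac{g_0}{L^2}\ge\frac{(1-\Delta)v^2}{\lambda}-\frac{I_Lv}{2},\qquad v\ge\frac{\sqrt{1+\lambda}}4 .\tag{c3}
$$

Here $I_L$ is the Riemann sum over $k\neq0$ that converges to

$$
I=\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\max(c_k,0)\sqrt{\frac{1+c_k}{1-c_k}}\simeq0.6468 .\tag{c4}
$$

The value is tabulated in Ref. [19]. The right side of the first inequality in (c3) increases with $v$ wherever it is positive, so we may insert the lower bound on $v$.

The orbital with amplitude $z_r/L$ on $(r,s_r)$ has occupation at least

$$
(n+1)L^{-2}\sum_{rr'}\langle d_r^\dagger d_{r'}\rangle_\Omega=2(n+1)g_0 ,
$$

where $N_r\ge(n+1)m_r$ was used for the diagonal terms. This proves Eq. (5). ∎

### D: Proof of Theorem 2

Write $J_t=(n+1)t$ and $J_\gamma=(n+1)\gamma$.

*Part (a).* Multiply $d_r$ by $(-1)^p$ at every site where $s_r=-(-1)^{p+q}$. All antiparallel bonds then have the same terms as in the Néel Hamiltonian. On each parallel bond, the hopping differs from the Néel hopping by an operator of norm at most $J_t+J_\gamma$. The interaction there is larger by at least $(V_1-V_{\uparrow\downarrow})n^2$. Every parallel bond therefore raises the energy.

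*Part (b).* Subtract $V_{\uparrow\downarrow}[n^2+(n+\frac12)(m_r+m_{r'})]$ from every bond. The sum of these terms is constant at fixed $M$. The interaction on an antiparallel bond becomes $J_\gamma(m_r-m_{r'})^2/\sqrt2$. A parallel bond has the additional term $(V_1+\sqrt2J_\gamma)N_rN_{r'}$. The Hamiltonian is one half of the sum of the plaquette Hamiltonians, each containing four bonds.

*Step 1: a Néel plaquette.* Its flux is $\pi$, so it is gauge equivalent to $J_\gamma h$, where

$$
h=\sum_{j=1}^4\Big[-\big(e^{i\pi/4}d_j^\dagger d_{j+1}+\mathrm{H.c.}\big)+\tfrac1{\sqrt2}(m_j-m_{j+1})^2\Big].\tag{d1}
$$

With zero or four particles, $h=0$. With one particle or one hole, the eigenvalues are $\sqrt2-2\cos(\pi/4+l\pi/2)$ for $l=0,\dots,3$, namely $0,0,2\sqrt2,2\sqrt2$.

With two particles, the four adjacent configurations have diagonal energy $\sqrt2$, and the two opposite ones have $2\sqrt2$. The $4\times2$ hopping block has columns of norm 2, whose overlap is $2i-2i=0$. The spectrum therefore consists of $\sqrt2$ twice and of two copies of the spectrum of

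$$
\begin{pmatrix}\sqrt2&-2\\-2&2\sqrt2\end{pmatrix},
$$

which is $\{0,3\sqrt2\}$. Thus $h\ge0$, and its kernel is two-dimensional for one, two or three particles.

The constant wave function lies in this kernel. Indeed, a bond with unequal occupations contributes $1/\sqrt2-e^{\pm i\pi/4}=\mp i/\sqrt2$, and the two signs occur equally often around the plaquette.

Substituting Eq. (8) into Eq. (3) shows that the gauge $z^+$ brings all Néel plaquettes to the form (d1) at once, with alternating orientation. The gauge $z^-$ does the same with all orientations reversed. Hence the states (10) have zero energy. The ratio $\zeta_r=z_r^-/z_r^+$ equals $(-1)^q$ on even sites and $-i(-1)^q$ on odd sites, so it differs on any two NN sites. In the gauge $z^+$, each two-dimensional plaquette kernel is therefore spanned by $1$ and $\zeta^m=\prod_r\zeta_r^{m_r}$.

*Step 2: other spin patterns.* An antiparallel bond has lowest eigenvalue $-(1-1/\sqrt2)J_\gamma$. A parallel bond has lowest eigenvalue

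$$
\min\Big\{(V_1+\sqrt2J_\gamma)n^2,\ \ (V_1+\sqrt2J_\gamma)n(n+1)+\tfrac{J_\gamma}{\sqrt2}-J_t\Big\}.
$$

By Eq. (9), this is at least $(2\sqrt2+1/\sqrt2-3)J_\gamma$, which exceeds $(1-1/\sqrt2)J_\gamma$. A plaquette that is not Néel ordered has at least two parallel bonds, so its Hamiltonian is strictly positive. Only the two Néel patterns have zero energy.

*Step 3: completeness.* Let $\Psi$ be a zero-energy state for a Néel pattern, in the gauge $z^+$. It is annihilated by every plaquette term.

A *marked configuration* is a bond $b$ together with a configuration of $M-1$ particles outside $b$. Placing the last particle at either end of $b$ gives two configurations. There is a unique pair $(\alpha,\beta)$ such that $\Psi(m)=\alpha+\beta\zeta^m$ on both of them.

By Step 1, two marked configurations have the same pair if their bonds lie in one plaquette and they agree outside it. Call such a change a move. It remains to show that moves connect all marked configurations.

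Moves can carry the mark to a fixed bond $b_0$. Let $b'$ be any bond disjoint from $b_0$. The plaquettes touching $b'$ form a $3\times2$ block. The other plaquettes are connected through shared bonds, and every bond disjoint from $b'$ is a side of one of them.

We can therefore carry the mark, without touching $b'$, to the side opposite $b'$ in a plaquette containing $b'$. One move then exchanges the two occupations on $b'$. Undoing the earlier moves returns the mark to $b_0$ and restores all other occupations. These exchanges generate every permutation of the sites outside $b_0$, because those sites form a connected graph.

Thus $(\alpha,\beta)$ is the same for all marked configurations. Since $0<M<L^2$, every configuration has a bond holding exactly one particle, so $\Psi=\alpha+\beta\zeta^m$ everywhere. Each Néel pattern therefore has exactly the two independent ground states (10). ∎

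## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] M. Greiner, O. Mandel, T. Esslinger, T. W. Hänsch, and I. Bloch, Nature **415**, 39 (2002).

[3] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[4] J.-R. Li *et al.*, Nature **543**, 91 (2017).

[5] W. S. Cole, S. Zhang, A. Paramekanti, and N. Trivedi, Phys. Rev. Lett. **109**, 085302 (2012).

[6] J. Radić, A. Di Ciolo, K. Sun, and V. Galitski, Phys. Rev. Lett. **109**, 085303 (2012).

[7] L. He, A. Ji, and W. Hofstetter, Phys. Rev. A **92**, 023630 (2015).

[8] D.-D. Pu, J.-G. Wang, Y.-F. Song, and X.-D. Bai, arXiv:2307.15310.

[9] N. Kaloya and K. Suthar, arXiv:2604.25694.

[10] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).

[11] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[12] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

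[13] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[14] K. Kubo and T. Kishi, Phys. Rev. Lett. **61**, 2585 (1988).

[15] T. Momoi and M. Suzuki, J. Phys. Soc. Jpn. **61**, 3732 (1992).

[16] H. J. Changlani, D. Kochkov, K. Kumar, B. K. Clark, and E. Fradkin, Phys. Rev. Lett. **120**, 117202 (2018).

[17] B. Simon, Phys. Rev. Lett. **36**, 1083 (1976).

[18] G. Möller and N. R. Cooper, Phys. Rev. A **82**, 063625 (2010).

[19] J. E. Björnberg and D. Ueltschi, arXiv:2204.12896.
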